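\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\AA{\mathbb{A}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\L{{\mathcal L}}
\def\SS{{\mathcal S}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\z{\zeta}
\def\l{\lambda}
\def\o{\omega}
\def\f{\varphi}
\def\p{\partial}
\def\Pf{\operatorname{Pf}}
\def\GL{\operatorname{GL}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Sing{\operatorname{Sing}}
\def\tr{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rems}[theorem]{Remarks}

\begin{document}

\title{{\bf Cartan representations \\ of cubic hypersurfaces}}
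\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iliev and Manivel proved that a general cubic sevenfold is a linear section of the $E_6$-invariant Cartan cubic in finitely many ways, and asked whether there is just one. We show that there are at least $1\,224\,720$, and that they give pairwise non-isomorphic Ulrich bundles of rank~9. The bound is derived from an explicit representation of the Fermat cubic. We also prove that no genericity is needed in dimensions up to six: every cubic with at most isolated singularities is then a section of the Cartan cubic. In particular, all smooth cubic fivefolds and sixfolds carry Ulrich bundles of rank~9.
\end{abstract}

\

Writing a form as a determinant of linear forms is an old theme of projective geometry. For cubics it follows the series of the four simple Jordan algebras of rank three. A smooth plane cubic is a symmetric $3\times 3$ determinant in three ways, a smooth cubic surface is a $3 \times 3$ determinant in 72 ways, and every smooth cubic threefold is the Pfaffian of a skew-symmetric $6\times 6$ matrix (see \cite{B}). The series ends with the Cartan cubic, the determinant on the 27-dimensional exceptional algebra.

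Linear sections of the Cartan cubic were studied by Iliev and Manivel \cite{IM}. They showed that a general cubic sevenfold has finitely many presentations as such a section, and asked for their number. In particular, they asked whether this number is one, which would provide a canonical form for cubic sevenfolds. The uniqueness question was raised again by Manivel in \cite{M}, where the same sections give Ulrich bundles of rank 9 on {\em general\/} cubics of dimension at most seven. Kim and Schreyer \cite{KS} obtained these bundles by another method. For {\em all\/} smooth cubics, Ulrich bundles of small rank have been constructed up to dimension four, where Faenzi and Kim \cite{FK} found bundles of rank 6. The general construction of \cite{BH} works in any dimension but gives much larger ranks.

This paper answers the uniqueness question in the negative: a general sevenfold has more than a million representations. We do not determine their exact number. Our second result replaces `general' by `any smooth' in dimensions up to six, and even allows isolated singularities.

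Each result comes from one way of building the Cartan cubic out of a smaller member of the series. Building it from three determinants leads to coordinates indexed by $\FF_3^3$ (cf. \cite{G}), in which the Fermat sevenfold is a coordinate section. Building it from a Pfaffian, by addition of twelve new variables, reduces the existence of a representation to that of an unobstructed sextic scroll on the cubic. The strategy of deforming a degenerate object to an Ulrich one was used in \cite{FK}, and the role of scrolls is familiar from Pfaffian cubic fourfolds \cite{BRS}.

\

Section \ref{Sdef} introduces the representations and their equivalence, and Section \ref{Sgen} recalls what is known for general cubics.

In Section \ref{Scon} we describe the two constructions and state the main results, Theorems \ref{T7} and \ref{T6}.

Section \ref{S7} proves Theorem \ref{T7}. There we show that our representation of the Fermat cubic deforms to all nearby cubics, and that it has many inequivalent images under the symmetries of that cubic.

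Section \ref{S6} proves Theorem \ref{T6}. The scroll is obtained there by smoothing a union of three quadric surfaces.

Section \ref{Send} comments on what remains open in dimension seven.

The ground field is $\CC$ throughout.

\section{Representations and their equivalence} \label{Sdef}

Let $J$ be the exceptional Jordan algebra, $N$ its determinant, and $G\subset \GL(J)$ the stabiliser of $N$, a group of type $E_6$. We use two classical expressions for $N$ in suitable coordinates. The first is
\begin{equation} \label{Etits}
N = \det B_0 + \det B_1 + \det B_2 - \tr (B_0B_1B_2),
\end{equation}
where the $B_k$ are $3\times 3$ matrices \cite{Mc}. The second is
\begin{equation} \label{Epf}
N = \Pf (\o) + u^\top \o\, v,
\end{equation}
where $\o$ is a skew-symmetric $6 \times 6$ matrix and $u,v \in \CC^6$ (see \cite{A}).

For a vector space $V$, we write $S^d$ for the space of forms of degree $d$ on $V$.

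\begin{definition} {\em
A {\em Cartan representation\/} of $f \in S^3$, or of the hypersurface $X=\{f=0\} \subset \PP(V)$, is a linear map $M: V \to J$ such that $N \circ M = f$. Two representations are {\em equivalent\/} if they differ by an element of $G$.}
\end{definition}

Denote by $\Theta(M) \subset S^2$ the span of the compositions of $M$ with the 27 partial derivatives of $N$. Equivalent representations have the same space $\Theta(M)$. The differential of the map
$$
\Phi: \Hom(V,J) \to S^3, \qquad M \mapsto N \circ M,
$$
at $M$ has image $S^1 \cdot \Theta(M)$. We call $M$ {\em regular\/} if this image is the whole of $S^3$.

Let $H(x): J \to J^*$ be the Hessian matrix of $N$ at $x\in J$. It is linear in $x$, and $H(x)y = H(y)x$. A representation $M$ defines a sheaf $E_M$ as the cokernel of the map
\begin{equation} \label{Eres}
H(Mx): \ J \otimes \O_{\PP(V)}(-1) \longrightarrow J^* \otimes \O_{\PP(V)} .
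\end{equation}
Recall that a vector bundle on a hypersurface is {\em Ulrich\/} if it is the cokernel of a square matrix of linear forms on the ambient space.

\section{Representations of general cubics} \label{Sgen}

\begin{theorem} \label{TIM} {\em \cite{IM,M}}

{\em (1)} If $X = \{N\circ M=0\}$ is smooth, then $E_M$ is an Ulrich bundle of rank $9$ on $X$.

{\em (2)} A general cubic form in nine variables has a finite non-zero number $\nu$ of equivalence classes of Cartan representations.

{\em (3)} For $M$ in a dense Zariski open subset of $\Hom(\CC^9,J)$, the bundle $E_M$ is simple and infinitesimally rigid, and $E_M(-1)$ is a spherical object of the Kuznetsov component of $X$.
\end{theorem}

\begin{rems} {\em
(i) In \cite{IM}, the number $\nu$ is defined as the degree of the rational map from the quotient of the Grassmannian of 9-dimensional subspaces of $J$ by $G$ to the moduli space of cubic sevenfolds. The two definitions agree, since a general cubic has no projective automorphisms and $G$ contains the cube roots of unity.

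(ii) The proof of (2) in \cite{IM} finds a regular representation with the help of a computer. Proposition \ref{Preg} below provides one which can be checked by hand.}
\end{rems}

\section{Two constructions} \label{Scon}

\subsection{A representation of the Fermat cubic} \label{Scap}

Let $\z$ be a primitive cube root of unity. On the plane $\AA=\FF_3^2$ we set
$$
\a\cdot\b = \a_1\b_1+\a_2\b_2, \quad |\a|^2 = \a\cdot\a, \quad
[\a,\b] = \a_1\b_2-\a_2\b_1, \quad \a^\perp = (-\a_2,\a_1).
$$
If $\d \ne 0$, then $|\d|^2 \neq 0$, and the vectors with this value of $|\cdot|^2$ are $\pm\d$ and $\pm\d^\perp$. Three points of a vector space over $\FF_3$ sum to zero if and only if they coincide or form an affine line.

For a line $L=\{g-d,g,g+d\}$ in $\AA\times\FF_3$, with $g=(\g,z)$ and $d=(\d,d_3)$, put
$$
\varepsilon(L) = \z^{\,d_3[\g,\d]}.
$$
This does not depend on the choice of $g$ and $d$.

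\begin{prop} \label{Pgrad}
There are coordinates $x_g$, $g \in \AA\times\FF_3$, on $J$ in which
\begin{equation} \label{Egrad}
N = \sum_g x_g^3 - 3\sum_{L} \varepsilon(L) \prod_{g\in L} x_g ,
\end{equation}
the second sum being taken over all affine lines.
\end{prop}

{\em Proof.} Define operators $P_\a$, $\a \in \AA$, on $\CC^3$ by $P_\a e_k = \z^{\a_2(k-\a_1)} e_{k+\a_1}$, $k \in \FF_3$. They satisfy
$$
P_0 = I, \qquad \tr P_\a = 0 \ \ {\rm for}\ \a \ne 0, \qquad P_\a P_\b = \z^{[\a,\b]}P_{\a+\b},
$$
and hence form a basis of the space of $3\times 3$ matrices. For $B=\sum x_\a P_\a$ we have
$$
\tr B = 3x_0, \quad \tr B^2 = 3\sum_\a x_\a x_{-\a}, \quad
\tr B^3 = 3\!\!\sum_{\a+\b+\g=0}\!\! \z^{[\a,\b]}x_\a x_\b x_\g .
$$
In the last sum, the coefficients of the six orderings of a line add up to $6$ if the line contains $0$, and to $-3$ otherwise. The identity $6\det B = (\tr B)^3 - 3\tr B \tr B^2 + 2 \tr B^3$ now gives
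$$
\det B = \sum_\a x_\a^3 - 3\sum_{L \subset \AA} \prod_{\a\in L} x_\a .
$$
Substitute $B_k = \sum_\a x_{(\a,k)}P_\a$ into (\ref{Etits}). The determinants provide the cubes and the lines with $d_3=0$. The remaining lines are the sets $\{(\a,0),(\b,1),(\g,2)\}$ with $\a+\b+\g=0$. They come from the trace term, with the coefficients $-\tr(P_\a P_\b P_\g) = -3\z^{[\a,\b]}$.
\hfill{$\Box$}

\medskip
Consider the paraboloid
$$
K = \{(\a,|\a|^2) : \a \in \AA\} \subset \AA\times\FF_3 .
$$
It is the well-known nine-point cap: it contains no line, since $|\g-\d|^2+|\g|^2+|\g+\d|^2 = 2|\d|^2 \ne 0$ for $\d\ne0$. Let $M_0: \CC^9 \to J$ be the inclusion of the coordinate subspace indexed by $K$. We write $x_\a$ for the coordinate $x_{(\a,|\a|^2)}$ on it. By (\ref{Egrad}), $M_0$ is a Cartan representation of the Fermat cubic $f_0=\sum_{\a\in\AA} x_\a^3$.

\subsection{Representations from scrolls}

In (\ref{Epf}), the coefficient of the Pfaffian can be made arbitrarily small by a rescaling of the coordinates. This gives the following criterion.

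\begin{prop} \label{Pscroll}
Let $u$ and $v$ be two columns of six linear forms on $V$, and $I$ the ideal generated by the minors $u_iv_j-u_jv_i$. Assume that $f \in I_3$, and that $S^3$ is spanned by $I_3$ and the products of partial derivatives of $f$ with linear forms. Then $f$ has a Cartan representation.
\end{prop}

{\em Proof.} Let the entries of $\o$, $u$ and $v$ range over $S^1$, and consider the map
$$
\Psi(\o,u,v) = u^\top\o\, v = \sum_{i<j}\o_{ij}(u_iv_j-u_jv_i) \in S^3 .
$$
Since $f \in I_3$, we have $f=\Psi(\o,u,v)$ for some $\o$. The image of the differential of $\Psi$ at this point contains $I_3$, as we see by varying $\o$. It also contains the tangent space to the $\GL(V)$-orbit of $f$, because $\Psi$ is equivariant. So the differential is surjective. By the implicit function theorem, for small $t\ne0$ the equation
$$
t^3\Pf(\o') + \Psi(\o',u',v') = f
$$
has a solution. By (\ref{Epf}), its left-hand side is $N(t\o',t^{-1}u',v')$.
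\hfill{$\Box$}

\subsection{Main results}

\begin{theorem} \label{T7}
A general cubic sevenfold has at least
$$
1\,224\,720 = 2^4\cdot 3^7\cdot 5\cdot 7
$$
inequivalent Cartan representations. They may be chosen so that the bundles $E_M$ are pairwise non-isomorphic and have the properties listed in Theorem {\em \ref{TIM}(3)}.
\end{theorem}

\begin{theorem} \label{T6}
Every cubic hypersurface of dimension at most six with at most finitely many singular points has a Cartan representation.
\end{theorem}

Together with Theorem \ref{TIM}(1), this yields

\begin{corollary}
Every smooth cubic hypersurface of dimension at most six carries an Ulrich bundle of rank $9$.
\end{corollary}

\section{Sevenfolds} \label{S7}

In this section $V=\CC^9$ with the coordinates $x_\a$, $\a\in\AA$, and $\Theta_0=\Theta(M_0)$.

\subsection{Regularity}

For $\g,\d\in\AA$, $\d\ne0$, set
\begin{equation} \label{Ebin}
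b(\g,\d) = (\g\cdot\d)(\g\cdot\d^\perp), \qquad
q_{\g,\d} = x_{\g+\d}\,x_{\g-\d} + \z^{b(\g,\d)}\, x_{\g+\d^\perp}\,x_{\g-\d^\perp} .
\end{equation}
The four points $\g\pm\d$, $\g\pm\d^\perp$ will be called a {\em square}. The two monomials in $q_{\g,\d}$ correspond to its diagonals. Replacing $\d$ by $-\d$ or $\pm\d^\perp$ multiplies $q_{\g,\d}$ by a constant. So, up to proportionality, there are 18 binomials (\ref{Ebin}), and each of the 36 square-free quadratic monomials occurs in exactly one of them.

\begin{lemma} \label{Ltheta}
The nine monomials $x_\a^2$ and the $18$ binomials $q_{\g,\d}$ form a basis of $\Theta_0$.
\end{lemma}

{\em Proof.} We restrict $\p N/\p x_g$, $g=(\g,z)$, to the image of $M_0$. If $g\in K$, the result is $3x_\g^2$, since $K$ contains no line.

Let $g \notin K$. The two points of $K$ over $\g\pm\d$, $\d \neq 0$, form a line with $g$ if and only if $|\d|^2 = z-|\g|^2$. This equation has four solutions $\pm\d$, $\pm\d^\perp$, so there are two such lines. The first has direction $(\d,-\g\cdot\d)$. Since $[\g,\d]=-\g\cdot\d^\perp$, its coefficient $\varepsilon$ is $\z^{b(\g,\d)}$. The coefficient of the second is $\z^{b(\g,\d^\perp)}=\z^{-b(\g,\d)}$. As $-2=1$ in $\FF_3$, the derivative restricts to $-3\z^{b(\g,\d)}q_{\g,\d}$.
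\hfill{$\Box$}

\begin{lemma} \label{Ltri}
Three distinct points of $\AA$ lie in a square if and only if they are not collinear.
\end{lemma}

{\em Proof.} Any three vertices of a square include the ends of a diagonal. The third point of the line through these ends is the centre, which is not a vertex.

Conversely, the four directions in $\AA$ form two perpendicular pairs. So two sides of any triangle are perpendicular, and its vertices are $c$, $c+\eta$, $c+\eta'$ with $\eta'=\pm\eta^\perp$. Put $\g = c+(\eta+\eta')/2$ and $\d=(\eta-\eta')/2$. The last two vertices are then $\g\pm\d$. The vector $c-\g$ is non-zero and perpendicular to $\d$, hence equal to $\pm\d^\perp$.
\hfill{$\Box$}

\begin{prop} \label{Preg}
The representation $M_0$ is regular.
\end{prop}

{\em Proof.} We show that every cubic monomial vanishes modulo $S^1\cdot\Theta_0$. This is clear if it has a repeated factor.

By Lemma \ref{Ltri}, the monomial of a non-collinear triple can be written as $x_{\g+\d}x_{\g-\d}x_{\g+\d^\perp}$. Modulo $q_{\g,\d}$ it is a multiple of $x_{\g+\d^\perp}^2x_{\g-\d^\perp}$, and therefore vanishes.

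It remains to treat the lines. Fix $\d\ne0$. For $m,n\in\FF_3$, let $h_n$ be the product of the coordinates over the line $\g\cdot\d^\perp=n$, and $v_m$ the product over the line $\g\cdot\d=m$. If $\g$ is the common point of the two lines, then
$$
x_\g\, q_{\g,\d} = h_n + \z^{mn}v_m .
$$
Taking $n=0$ we get $v_0\equiv v_1$, and taking $n=1$ we get $v_0\equiv\z v_1$. So $v_0\equiv0$, and then $h_n\equiv -v_0 \equiv 0$ for all $n$. Since $\d$ is arbitrary, this covers all the lines.
\hfill{$\Box$}

\subsection{Symmetries}

The Fermat cubic $f_0$ is preserved by the substitutions
$$
\sigma:\ x_\a\mapsto\z^{\tau(\a)}x_{\pi(\a)},
$$
where $\pi$ is a permutation of $\AA$ and $\tau:\AA\to\FF_3$ is any function. Modulo scalars, they form a group $\Gamma$ of order $3^8\cdot 9!$. Applying $\sigma$ to the components of $M_0$, we obtain another regular representation of $f_0$, whose space of quadrics is $\sigma(\Theta_0)$.

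\begin{prop} \label{Pstab}
The stabiliser of $\Theta_0$ in $\Gamma$ has order at most $1944$. Hence the orbit of $\Theta_0$ has at least $3^8\cdot9!/1944 = 1\,224\,720$ elements.
\end{prop}

{\em Proof.} Let $\sigma(\Theta_0)=\Theta_0$. Different binomials (\ref{Ebin}) have no common monomials, so $\sigma$ permutes them up to constant factors. Thus $\pi$ permutes the squares, taking diagonals to diagonals. By Lemma \ref{Ltri} it permutes the lines, and is therefore an affine map. Its linear part $\rho$ satisfies $\rho(\d^\perp)=\pm(\rho\d)^\perp$.

Let $s(\g,\d)=\tau(\g-\d)+\tau(\g)+\tau(\g+\d)$ be the sum of $\tau$ over a line. Comparing the coefficients of $\sigma(q_{\g,\d})$ and $q_{\pi\g,\rho\d}$, we obtain
\begin{equation} \label{Estab}
b(\pi\g,\rho\d) = b(\g,\d) + s(\g,\d^\perp) - s(\g,\d).
\end{equation}
Fix $\d$ and apply to both sides, as functions of $\g$, the operation
$$
F(\g) \ \mapsto\ F(\g+\d+\d^\perp)-F(\g+\d)-F(\g+\d^\perp)+F(\g).
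$$
It kills both $s$-terms, since each of them is constant in one of the two directions. It sends $b(\g,\d)$ to $|\d|^2|\d^\perp|^2=1$. It sends the left-hand side to $\pm1$, with the same sign as in $\rho(\d^\perp)=\pm(\rho\d)^\perp$. So this sign is plus, and $\rho$ is determined by the non-zero vector $\rho(1,0)$. This leaves at most $9\cdot8=72$ possibilities for $\pi$.

Now let $\pi$ be the identity. Then (\ref{Estab}) says that $\tau$ has equal sums over any two perpendicular lines. Write $\tau$ as a polynomial of degree at most 2 in each of $\a_1,\a_2$. Its sum over a line $\a_2={\rm const}$ is minus the coefficient of $\a_1^2$, and this must not depend on $\a_2$. The same holds with the variables interchanged. Hence $\tau$ has total degree at most 2. If $\tau_2$ is its quadratic part, then $s(\g,\d)=2\tau_2(\d)$. The conditions $\tau_2(1,0)=\tau_2(0,1)$ and $\tau_2(1,1)=\tau_2(-1,1)$ force $\tau_2$ to be a multiple of $|\a|^2$. Modulo constants, there are 27 such functions $\tau$.

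Altogether the order is at most $72\cdot27=1944$.
\hfill{$\Box$}

\subsection{Telling the bundles apart}

For a representation $M$, consider the vector space
$$
\L(M)=\{\,m\in\Hom(V,J) \ :\ H(Mx)\,my = H(My)\,mx \ \ {\rm for\ all}\ x,y\in V\,\}.
$$
It always contains $M$. So the condition $\dim\L(M)=1$ is Zariski open on non-zero maps $M$.

\begin{lemma} \label{Lrec}
Let $M$ and $M'$ represent the same smooth cubic. If $\dim\L(M)=1$ and $E_M\simeq E_{M'}$, then $\Theta(M)=\Theta(M')$.
\end{lemma}

{\em Proof.} The matrix (\ref{Eres}) gives the minimal free resolution of the module $\bigoplus_k H^0(E_M(k))$. Hence $H(M'x)=P\,H(Mx)\,P'$ for constant invertible matrices $P$ and $P'$. It follows that $P'M'\in\L(M)$, and so $P'M'=cM$ with $c\ne0$. Therefore $H(M'x)M'x = cP\,H(Mx)Mx$. The components of the vector $H(Mx)Mx = 2\,dN(Mx)$ span $\Theta(M)$, and similarly for $M'$.
\hfill{$\Box$}

\begin{prop} \label{PL}
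$\dim\L(M_0)=1$.
\end{prop}

{\em Proof.} Let $e_g$ be the basis of $J$ dual to the $x_g$. By (\ref{Egrad}),
$$
H(e_g)e_{g'}=c(g,g')\,x_{-g-g'},
$$
where $c(g,g)=6$, and $c(g,g')=-3\varepsilon(L)$ if $g\ne g'$ span the line $L$. Write $m(e_a)=\sum_h t_a^{h}\,e_{a+h}$ for $a\in K$. The equations of $\L(M_0)$ split according to $h \in \AA\times\FF_3$. Omitting the superscript $h$, they read
\begin{equation} \label{EL}
c(a,a'+h)\,t_{a'} = c(a',a+h)\,t_a, \qquad a,a'\in K.
\end{equation}
All the coefficients are non-zero. So for each $h$, either all the $t_a$ vanish or none does. For $h=0$ the $t_a$ are all equal, which gives the multiples of $M_0$. Assume that $h\ne0$ and that the $t_a$ are non-zero.

Let $h=(\eta,z)$ with $\eta\ne0$. The equation $|\b+\eta|^2=|\b|^2+z$ is solvable for $\b$. So there are $a,a'\in K$ with $a=a'+h$. The third point $a+h=a'-h$ of their line is not in $K$. Taking complex absolute values in (\ref{EL}), we get $|t_a|=2|t_{a'}|$. For any other point $a''\in K$, all the coefficients in the equations for the pairs $a,a''$ and $a',a''$ have absolute value 3. Hence $|t_a|=|t_{a''}|=|t_{a'}|$, a contradiction.

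Let $h=(0,z)$ with $z\ne0$, and let $a\ne a'$ lie over $\a,\b\in\AA$. Then
$$
c(a,a'+h)=-3\z^{(|\b|^2-|\a|^2+z)[\a,\b]}, \qquad
c(a',a+h)=-3\z^{(|\b|^2-|\a|^2-z)[\a,\b]} .
$$
So $t_a=\z^{2z[\a,\b]}t_{a'}$. Taking $\b=0$ shows that all the $t_a$ are equal. Taking $\a=(1,0)$ and $\b=(0,1)$ then gives a contradiction.
\hfill{$\Box$}

\subsection{Proof of Theorem \ref{T7}}

Put $n=1\,224\,720$. By Propositions \ref{Preg}, \ref{Pstab} and \ref{PL}, the Fermat cubic has regular representations $M_1,\dots,M_n$ with $\dim\L(M_j)=1$ and with pairwise different spaces $\Theta(M_j)$.

These spaces have the largest possible dimension 27, so $\Theta(M)$ depends continuously on $M$ near each $M_j$. Choose small balls $U_j$ around the $M_j$ on which $\Phi$ is a submersion and $\dim\L=1$, and such that $\Theta$ takes different values on different balls. Let $\Omega$ be the open set from Theorem \ref{TIM}(3). The set $\Phi(U_j\cap\Omega)$ is open and dense in the neighbourhood $\Phi(U_j)$ of $f_0$. Hence the intersection of these $n$ sets is open and non-empty.

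Any cubic $f$ in the intersection has $n$ representations in $\Omega$ with $\dim \L=1$ and with pairwise different spaces $\Theta$. This property of $f$ is constructible and holds on a non-empty set which is open in the classical topology. So it holds for a general $f$. The representations are inequivalent since $\Theta$ is an invariant, and their bundles are non-isomorphic by Lemma \ref{Lrec}.
\hfill{$\Box$}

\section{Sixfolds} \label{S6}

We now prove Theorem \ref{T6}. Adding cubes of new variables to $f$ does not change the singular set, and a representation of the sum restricts to a representation of $f$. So we may assume that $\dim V=8$. If $X$ is a cone, then $f$ is a non-singular form in seven variables, and we add the cube of the eighth. Thus we assume for the rest of the section that $X\subset\PP^7$ has finitely many singular points and is not a cone. In particular, it is irreducible.

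We use the following standard facts about a smooth quasi-projective variety with tangent bundle $T$ (see \cite[II.3.10, II.3.11, II.1.7, II.7.6]{K}).
\begin{itemize}
\item Every map $\f$ from $\PP^1$ of bounded degree whose image contains a general point is {\em free}, that is, $\f^*T$ is globally generated.
\item A map $\f$ from a nodal tree of projective lines with $H^1(\f^*T)=0$ deforms to maps from $\PP^1$.
\end{itemize}

\subsection{Curves in the variety of lines}

Let $F$ be the variety of lines in $X$ which miss $\Sing X$, and $U$ the tautological rank 2 bundle on it. For $\ell\in F$, set $W=V/U_\ell$ and consider the map
$$
\l: W\to H^0(\O_\ell(2)), \qquad w\mapsto\p_wf|_\ell .
$$
Its image has no base points. So $\l$ has rank at least 2, and the products of its image with linear forms span $H^0(\O_\ell(3))$. Therefore the map of bundles
\begin{equation} \label{Etan}
(V/U)\otimes U^*\to S^3U^*, \qquad w\otimes s\mapsto s\,\p_wf,
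\end{equation}
is surjective, $F$ is smooth of dimension 8, and $T_F$ is the kernel of (\ref{Etan}).

\begin{lemma} \label{Lcurve}
Let $\f:\PP^1\to F$ be a map and $\E=\f^*U^*$. Assume that
\begin{equation} \label{Econd}
\E\simeq\O(3)^{\oplus 2}, \qquad V^*\to H^0(\E) \ {\it is\ bijective}, \qquad H^1(\f^*T_F)=0.
\end{equation}
Then $f$ has a Cartan representation.
\end{lemma}

{\em Proof.} By the first two conditions, the lines of $\f$ sweep out a rational normal scroll $Z\subset X$, namely $\PP^1\times\PP^1$ embedded by $\O(3,1)$. Its ideal $I$ is generated by the $2\times2$ minors of a $2\times6$ matrix of linear forms \cite{EH}, and $f\in I_3$.

The kernel $\K$ of the surjection $V\otimes\E\to S^3\E$ induced by (\ref{Etan}) fits into an exact sequence
$$
0\to\End\E\to\K\to\f^*T_F\to0.
$$
So $H^1(\K)=0$, and the map $V\otimes H^0(\E)\to H^0(S^3\E)=H^0(\O_Z(3))$ is surjective. This means that the products of partial derivatives of $f$ with linear forms span $S^3$ modulo $I_3$. Proposition \ref{Pscroll} applies.
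\hfill{$\Box$}

\subsection{Lines and planes through a general point}

A singular point of $X$ is a double point, so the lines of $X$ through it lie on a quadric cone. This cone does not contain $X$. Hence there is a dense open set $X^0\subset X$ such that all the lines through its points belong to $F$ and are free in $X$. The normal bundle of $\ell \in F$ in $X$ is the kernel of $W\otimes\O(1)\to\O(3)$, which has a summand $\O(-1)$ if $\l$ has rank 2. So $\l$ has rank 3 for the lines meeting $X^0$.

Let $p\in X^0$. The lines in the tangent hyperplane $T_pX$ through $p$ form a space $\PP^5$. Those lying in $X$ form a subscheme $Y_p\subset\PP^5$ given by a quadric and a cubic. In terms of the polarisation of $f$, the tangent space to $Y_p$ at the line $\ell$ spanned by $p$ and $y$ is
$$
f(p,p,w)=f(p,y,w)=f(y,y,w)=0, \qquad {\rm that\ is,} \qquad \l(w)=0.
$$
Thus $Y_p$ is a smooth threefold. Lines $m\subset Y_p$ correspond to planes $\Pi\subset X$ through $p$.

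\begin{lemma} \label{LY}
Let $Y\subset\PP^5$ be a smooth complete intersection of a quadric and a cubic.

{\em (a)} The variety of lines on $Y$ is non-empty, its components have positive dimension, and the lines do not cover $Y$.

{\em (b)} Let $R$ be the surface swept out by the lines of a component $\Sigma$. Any hyperplane containing $R$ meets $Y$ in $R$ only. The lines of $\Sigma$ have no common point.

{\em (c)} For a fixed line $m\subset Y$ and a general $y\in Y$, the projective tangent space $T_yY$ does not meet $m$.
\end{lemma}

{\em Proof.} (a) The variety of lines is the zero locus of a section of a bundle of rank 7 on a Grassmannian of dimension 8. It is non-empty by \cite[Theorem 2.1]{DM}. The normal bundle of a line in $Y$ has degree $-1$, so no line is free.

(b) By the Lefschetz theorem, the Picard group of $Y$ is generated by the hyperplane class. So all hyperplane sections are reduced and irreducible. This proves the first claim, and shows that at most one hyperplane contains $R$. If the lines had a common point $y$, then $R$ would lie in $T_yY\simeq\PP^3$.

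(c) Let $Q\supset Y$ be the quadric. If the plane $\langle m,y\rangle$ were in $Q$ for a general $y\in Y$, then $Q$ would be singular along $m$, and so would $Y$. Hence this plane meets $Q$ in $m$ and one more line. That line passes through $y$, so by (a) it does not lie in $Y$. Therefore the projection of $Y$ from $m$ is generically finite. Its differential at a general point $y$ is then injective, which is the claim.
\hfill{$\Box$}

\subsection{Three quadrics through a line}

We need the following fact from linear algebra. It is closely related to Lov\'asz's theorem on independent lines \cite{L}.

\begin{lemma} \label{Llin}
Consider an irreducible family of two-dimensional subspaces $\Lambda$ of a six-dimensional space $W$. Assume that they span $W$, and that no two-dimensional subspace $D \subset W$ meets all of them non-trivially. Then $W=\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$ for three members of the family.
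\end{lemma}

{\em Proof.} Pairwise intersecting projective lines are concurrent or coplanar, and both cases are excluded. So two general members meet only in $0$.

Assume that no three members span $W$. Then three general members $\Lambda_1,\Lambda_2,\Lambda_3$ span a hyperplane $W'$. There is a relation $w_1+w_2+w_3=0$, unique up to a factor, with non-zero $w_k\in\Lambda_k$. The intersection of the three spaces $\Lambda_j+\Lambda_k$, $j\ne k$, is $D=\langle w_1,w_2\rangle$. A general member $\Lambda$ meets $W'$ in a one-dimensional subspace. By our assumption it meets each $\Lambda_j+\Lambda_k$ non-trivially, so this subspace lies in $D$. Hence all the members meet $D$, a contradiction.
\hfill{$\Box$}

\begin{prop} \label{Pquad}
A general line $\ell \subset X$ meeting $X^0$ lies on three smooth quadric surfaces $Q_1,Q_2,Q_3\subset X\setminus\Sing X$ which together span $\PP^7$.
\end{prop}

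{\em Proof.} Consider the triples $(p,\ell,\Pi)$ consisting of a point $p\in X^0$, and a line $\ell$ and a plane $\Pi$ of $X$ through $p$. We call a triple {\em good\/} if
\begin{itemize}
\item $\ell$ lies in no plane of $X$, so that $\langle\ell,\Pi\rangle\simeq\PP^3$ defines a two-dimensional subspace $\Lambda\subset W$;
\item $\l$ is injective on $\Lambda$;
\item $\langle\ell,\Pi\rangle$ contains no singular point of $X$.
\end{itemize}
These are open conditions. For fixed $p$ and $\Pi$, they hold for a general $\ell\in Y_p$. Indeed, the first follows from Lemma \ref{LY}(a), and the second from Lemma \ref{LY}(c) and our description of the tangent spaces to $Y_p$. For the third, note that $\Pi$ misses $\Sing X$, so each singular point $s$ excludes only the lines in $\langle\Pi,s\rangle$. Thus the good triples are dense. It follows that, for a general $\ell$, they are dense among the triples with this $\ell$.

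For a good triple, $f$ restricts to $\langle\ell,\Pi\rangle$ as a product $hq$. Here $h$ is the equation of $\Pi$, and the quadratic form $q$ vanishes on $\ell$. For $w\in\Lambda$ we have $\l(w)=h|_\ell\cdot\p_wq|_\ell$. So $w\mapsto\p_wq|_\ell$ is an isomorphism $\Lambda\to H^0(\O_\ell(1))$, which implies that $q$ is non-degenerate. We obtain a smooth quadric surface $\{q=0\}\supset\ell$ in $X\setminus\Sing X$ spanning $\langle\ell,\Pi\rangle$. We also see that $\l(w)$ vanishes at $p$ for all $w\in\Lambda$.

Fix a general $\ell$. In the variety of pairs $(p,\Pi)$ with $p\in\ell\cap X^0$, choose an irreducible component $\SS$ which dominates $\ell$. For a general $p\in\ell$, the fibre of $\SS$ contains a component $\Sigma$ of the variety of lines on $Y_p$, whose general member gives a good triple. Let $R\subset Y_p$ be the surface swept out by $\Sigma$. The point $\ell\in Y_p$ is not on $R$, since $\ell$ lies in no plane of $X$. It remains to check the two assumptions of Lemma \ref{Llin} for the subspaces $\Lambda$ of the good triples in $\SS$.

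\smallskip
(i) By Lemma \ref{LY}(b), no hyperplane of $\PP^5$ contains both $R$ and the point $\ell$. So $\ell$ and the planes of $\Sigma$ span $T_pX$. This hyperplane varies with $p\in\ell$, since $\l$ has rank greater than 1. Hence the subspaces $\Lambda$ span $W$.

\smallskip
(ii) Assume that a two-dimensional subspace $D$ meets every $\Lambda$ non-trivially. Then $\l|_D\ne0$, as $\l$ is injective on $\Lambda$. So for a general $p$, the vectors $w\in D$ with $\l(w)(p)=0$ form a one-dimensional subspace $D_p$. All the subspaces $\Lambda$ coming from this $p$ must contain $D_p$. In $\PP^5$, this means that all the lines of $\Sigma$ meet the line through the point $\ell$ defined by $D_p$. The latter line has finite intersection with $R$, because $\ell\notin R$. Since $\Sigma$ is irreducible, its lines have a common point. This contradicts Lemma \ref{LY}(b).
\hfill{$\Box$}

\subsection{Proof of Theorem \ref{T6}}

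Take $\ell$ and $Q_1,Q_2,Q_3$ as in Proposition \ref{Pquad}. The ruling of $Q_k$ containing $\ell$ is a conic $C_k\simeq\PP^1$ in $F$ on which $U^*\simeq\O(1)^{\oplus2}$. It is free, since $\ell$ is a general point of a component of $F$.

Attach the three conics, at their points $\ell$, to three distinct points of a projective line $C_0$. We get a nodal tree $C$ and a map $\f:C\to F$ which contracts $C_0$ to $\ell$. Put $\E=\f^*U^*$. The bundles $\E$, $\End\E$ and $\f^*T_F$ are globally generated on every component of the tree. Therefore
$$
H^1(C,\E)=H^1(C,\End\E)=H^1(C,\f^*T_F)=0.
$$
The bundle $\E$ has rank 2 and degree 6, so $h^0(C,\E)=8$. The map $V^*\to H^0(C,\E)$ is injective because the quadrics span $\PP^7$. Hence it is bijective.

Now deform $\f$ to a nearby map from $\PP^1$ to $F$. The three vanishings and the bijectivity are preserved. A bundle on $\PP^1$ of rank 2 and degree 6 with $H^1(\End\E)=0$ is $\O(3)^{\oplus2}$. So the deformed map satisfies (\ref{Econd}), and Lemma \ref{Lcurve} completes the proof.
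\hfill{$\Box$}

\section{The boundary dimension} \label{Send}

Theorem \ref{T6} cannot be extended to dimension eight. Maps $\CC^{10}\to J$ modulo $G$ depend on $270-78=192$ parameters, while cubic forms in ten variables depend on 220.

Whether it extends to all smooth sevenfolds remains open, and the scroll construction of Section \ref{S6} does not carry over. The analogous scroll is $\PP^1\times\PP^2\subset\PP^8$ embedded by $\O(2,1)$. Such scrolls depend on $80-11=69$ parameters, and each imposes $h^0(\O(6,3))=70$ conditions on cubics. So a general sevenfold contains none.

The exact value of $\nu$ is also open. Our bound counts a single orbit of representations of the Fermat cubic. Any further $\Gamma$-orbit of classes of regular representations of $f_0$, with new 27-dimensional spaces $\Theta$, would increase it. Thus the sequence started by Hesse and Clebsch, with the counts for cubic curves and surfaces, continues for sevenfolds as
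$$
3, \qquad 72, \qquad \nu\ge1\,224\,720 .
$$

\end{document}
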